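\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MF}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Null series and representing systems]{Null series and representing
systems of Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 30H10; Secondary 42C15, 30E10, 46B15}

\keywords{Hardy spaces, reproducing kernels, representing systems,
nontrivial expansions of zero, non-tangential limits, disc algebra}


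\begin{abstract}
  We characterize the sequences in the unit disc whose Cauchy kernels,
  taken in the given order, form a representing system in $H^p$,
  $1<p<\infty$. No separation is assumed and no coefficient space is
  prescribed. A sequence is representing if and only if zero has a
  nontrivial expansion, and if and only if no path of finite length in
  the dual space vanishes successively at its points and has a nonzero
  limit. In that case a fixed triangular matrix computes the
  coefficients from sampled values. The property depends on $p$, and
  every critical exponent occurs. A separated set is representing in
  every order exactly when its non-tangential accumulation set has
  positive measure. We also determine which of the classical radial
  configurations are representing in $H^1$ and in the disc algebra.
  These results answer questions of Baranov and Batenev.
\end{abstract}

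\maketitle

\section{Introduction}

We write $H^p$ for the Hardy space of the unit disc $\DD$, $A(\DD)$ for
the disc algebra, and $m$ for normalized Lebesgue measure on
$\TT=\partial\DD$. Unless stated otherwise, $1<p<\infty$ and $q$ is the
conjugate exponent. Let $\Lambda=(\lambda_n)_{n\ge1}$ be a sequence of
distinct points of $\DD$, and let
\[
  k_\lambda(z)=\frac1{1-\overline\lambda z}.
\]
We call $\Lambda$ \emph{representing} for $H^p$ if every $f\in H^p$ has
a norm convergent expansion
\begin{equation}\label{eq:expansion}
  f=\sum_{n\ge1}c_nk_{\lambda_n}.
\end{equation}
The enumeration is part of the data, and the coefficients need not be
unique.

\medskip

Fricain--Khoi--Lef\`evre \cite{FKL} asked whether such sequences exist.
Examples distributed on concentric circles were found by
Speransky--Terekhin \cite{ST1,ST2} for $p=2$ and by Baranov--Batenev
\cite{BB} for all $p$. Two recent papers give necessary and sufficient
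conditions once a space of coefficients has been fixed. Haak \cite{Haak}
uses a space built from shadows. He shows that it generates $H^p$
exactly when $\Lambda$ accumulates non-tangentially at almost every
point of $\TT$. Batenev \cite{Batenev} treats $\ell^1$-sums of finite
dimensional $\ell^p$-spaces. In both settings the series converge
unconditionally, so the order plays no role. The description of
\emph{all} representing sequences remained open, and the authors of
\cite{BB} doubted that one could be given even for $p=2$.

\medskip

\noindent Our answer has a dual form and a primal form. A
\emph{$q$-chain} for $\Lambda$ is a sequence $(u_n)$ in $H^q$ such that
\begin{equation}\label{eq:chain}
  u_n(\lambda_n)=0,\qquad \sum_n\norm{u_{n+1}-u_n}_q<\infty,
  \qquad \lim_n u_n\ne0 .
\end{equation}
Constant chains exist precisely for Blaschke sequences. Thus
\eqref{eq:chain} is a version of the Blaschke condition in which the
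function is allowed to move a finite distance. The main result,
Theorem~\ref{thm:main}, states that for every sequence $\Lambda$
\begin{align*}
  \Lambda\text{ is representing for }H^p
  &\iff \Lambda\text{ has no $q$-chain}\\
  &\iff \sum_n c_nk_{\lambda_n}=0\text{ in $H^p$ for some }c\ne0 .
\end{align*}
So either no function has two expansions \eqref{eq:expansion}, or every
function has infinitely many. It also follows that the property can be
tested on a single kernel $k_w$ with $w\notin\Lambda$.

Criteria of this kind have two classical sources. Brown--Shields--Zeller
\cite{BSZ} proved, for $\Lambda$ without limit points in $\DD$, that a
nontrivial null series with $\ell^1$ coefficients exists exactly when
almost every point of $\TT$ is a non-tangential limit of $\Lambda$.
Korobeinik \cite{Kor} related nontrivial expansions of zero to absolutely
representing systems of exponentials in Fr\'echet spaces, and Sherstyukov
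\cite{Sher} did so for simple fractions. These results concern absolute
convergence. We borrow from \cite{BSZ} the idea of improving a null
series by bounded analytic multipliers. Under conditional convergence
the multiplier has to be adapted to the series at every step.

\medskip

\noindent The conditions in \cite{Haak,Batenev} do not involve $p$. No
such condition can describe all representing sequences: for every $p_0$
we construct a sequence, ordered by increasing modulus, which is
representing for $H^p$ exactly when $p<p_0$, and another for which this
happens exactly when $p\le p_0$ (Theorem~\ref{thm:exponent}). A purely
geometric answer returns if all orders are required. A separated set is
representing in every order if and only if it accumulates
non-tangentially on a set of \emph{positive} measure
(Theorem~\ref{thm:every}). In particular, a separated representing
sequence can lie in an arbitrarily narrow sector. This answers Question~2
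of \cite{BB}, also in the form posed in \cite[Section~3]{Batenev}, where
limit points in $\DD$ are excluded.

\medskip

\noindent The last two sections deal with the other questions of
\cite{BB} that were still open. Question~3 asks whether the radial
configurations of \cite{ST2,BB} are representing for $H^1$ or $A(\DD)$.
Theorem~\ref{thm:radial} shows that this is always so for $H^1$, while
for $A(\DD)$ the radii $r_\nu$ must satisfy
\[
  \sum_\nu\Bigl(\log\frac2{1-r_\nu}\Bigr)^{-1}=\infty ,
\]
and this condition is sufficient. Finally, Baranov and Batenev ask
whether the coefficients can be expressed through the values of $f$ on
$\Lambda$. Linear approximations from sampled values are given in
\cite{Haak}, and a linear choice of coefficients for dense radial
configurations in $H^2$ is given in \cite{Batenev}.
Theorem~\ref{thm:sampling} provides an exact linear sampling expansion
for every representing sequence.

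\section{Functional analytic framework}

One of the implications holds in every Banach space. It follows the
duality method for representing systems used in \cite{Ter,Haak}, applied
to the space of all convergent series. The division of a vector into many
equal parts is a device of Pe{\l}czy\'nski \cite{Pel}, which also appears
in \cite{BB,Batenev}.

\begin{definition}
  Let $(x_n)$ be a sequence in a Banach space $X$. A \emph{chain} for
  $(x_n)$ is a sequence $(u_n)$ in $X'$ with $u_n(x_n)=0$ for all $n$,
  $\sum_n\norm{u_{n+1}-u_n}<\infty$ and $\lim_nu_n\neq0$. A \emph{block
  beyond $N$} is a finite series $\sum_{N<n\le N'}c_nx_n$.
\end{definition}

\begin{lemma}[Block principle]\label{lem:block}
  Suppose that $(x_n)$ has no chain. For all $x\in X$, $N\ge0$ and
  $\eps>0$ there is a block beyond $N$ whose sum is within $\eps$ of $x$
  and whose partial sums are all within $\eps$ of the segment $[0,x]$.
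  Consequently, $(x_n)$ is a representing system for $X$.
\end{lemma}

\begin{proof}
  Let $K_N$ be the set of sums of those blocks beyond $N$ whose partial
  sums have norm at most $1$. It is absolutely convex. We claim that its
  closure contains the unit ball of $X$.

  If not, there is $g\in X'$ with $\norm g>1$ and $|g|\le1$ on $K_N$.
  The partial sums $(s_n)_{n>N}$ of a block form an eventually constant
  sequence. Such sequences form a subspace of the space $c(X)$ of
  convergent sequences with the supremum norm, and on this subspace the
  functional $(s_n)\mapsto g(\lim s_n)$ has norm at most $1$. A
  Hahn--Banach extension to $c(X)$ has the form
  \[
    (s_n)\longmapsto\sum_{n>N}g_n(s_n)+g_\infty(\lim s_n),
    \qquad \sum_{n>N}\norm{g_n}+\norm{g_\infty}\le1 .
  \]
  Testing on the block with the single term $x_n$ shows that
  \[
    u_n:=g-g_\infty-\sum_{j\ge n}g_j
  \]
  annihilates $x_n$ for $n>N$. Put $u_n=0$ for $n\le N$. Since
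  $g\ne g_\infty$, we have obtained a chain. This proves the claim.

  Take an integer $L>2\norm x/\eps$. By the claim we can choose $L$
  consecutive blocks beyond $N$, each with sum within $\eps/(2L)$ of
  $x/L$ and with partial sums of norm at most $\norm x/L$. Their
  concatenation is the required block. To expand $x$, apply this result
  successively to the remainders, with $\eps=2^{-j}$ at step $j$ and
  always beyond the indices already used.
\end{proof}

The converse is false in general. An orthonormal basis $(e_n)$ has the
chain $0,e_1,e_1,\ldots$, and it is representing although it has no
nontrivial null series. The equivalences below are therefore special to
Cauchy kernels.

\section{Representations in a prescribed order}

Standard facts about Hardy spaces can be found in \cite{Duren,Garnett}.
We identify $(H^p)'$ with $H^q$ through
$\langle f,g\rangle=\int_\TT f\overline g\,dm$, so that chains for
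$(k_{\lambda_n})$ are the $q$-chains \eqref{eq:chain}. The Riesz
projection $P_+$ has finite norm $C_p$ on $L^p(\TT)$, and
\begin{equation}\label{eq:eigen}
  P_+(\overline hk_\lambda)=\overline{h(\lambda)}\,k_\lambda,
  \qquad h\in H^q .
\end{equation}
For an aperture $\alpha>1$ let
$\Gamma(\zeta)=\{z\in\DD:|z-\zeta|<\alpha(1-|z|)\}$. The non-tangential
maximal function $\MF_\Gamma g(\zeta)=\sup_{\Gamma(\zeta)}|g|$ satisfies
\begin{equation}\label{eq:maximal}
  \norm{\MF_\Gamma g}_s\le C_{\alpha,s}\norm g_s,
  \qquad g\in H^s,\quad 0<s<\infty .
\end{equation}

\subsection{The null series criterion}

\begin{theorem}\label{thm:main}
  Let $1<p<\infty$ and let $\Lambda=(\lambda_n)$ be a sequence of
  distinct points of $\DD$. The following are equivalent.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $\Lambda$ is representing for $H^p$.
  \item For some $w\in\DD\setminus\Lambda$, the kernel $k_w$ has an
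    expansion \eqref{eq:expansion}.
  \item There is $c\ne0$ such that $\sum c_nk_{\lambda_n}$ converges to
    $0$ in the norm of $H^p$.
  \item There is $c\ne0$ such that $\sum c_nk_{\lambda_n}$ converges to
    $0$ weakly in $H^p$.
  \item $\Lambda$ has no $q$-chain.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:block} gives (e)$\Rightarrow$(a), and
  (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial. For
  $\varphi\in H^\infty$ put
  $\varphi\cdot c=(\overline{\varphi(\lambda_n)}c_n)_n$. By
  \eqref{eq:eigen}, the bounded operator
  $f\mapsto P_+(\overline\varphi f)$ maps the series with coefficients
  $c$ termwise to the series with coefficients $\varphi\cdot c$. The
  choice $\varphi(z)=z-w$ proves (b)$\Rightarrow$(c).

  \medskip\noindent
  It remains to prove (d)$\Rightarrow$(e). Let $\mathcal N$ be the space
  of coefficient sequences of series that converge weakly to $0$. It is
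  invariant under $c\mapsto\varphi\cdot c$. Assume that
  $\mathcal N\ne\{0\}$ and that $(u_n)$ is a $q$-chain with limit $u$.
  After multiplying the chain by the outer function of modulus
  $1/(1+|u|)$, we may assume $u\in H^\infty$.

  There are $c\in\mathcal N$ and $l$ with $c_lu(\lambda_l)\ne0$.
  Otherwise, take $c\in\mathcal N$ and $l$ with $c_l\neq0$, and divide
  $u$ by the highest possible power of $z-\lambda_l$. The quotient
  vanishes at every other $\lambda_n$ with $c_n\ne0$, so pairing it with
  the null series gives $c_l=0$, a contradiction.

  Fix such an $l$, and put $d_j=u_{j+1}-u_j$. Choose $\delta>0$, and then
  $N\ge l$, so that
  \begin{equation}\label{eq:delta}
    2C_p\,\delta\exp\Bigl(\frac{4\delta}{1-|\lambda_l|}\Bigr)
    \le\frac{|u(\lambda_l)|}2,
    \qquad \sum_{j>N}\norm{d_j}_q\le\delta^2 .
  \end{equation}
  Let $\mathcal N_0$ consist of all $c\in\mathcal N$ with $c_l=1$ and
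  $c_n=0$ for the other $n\le N$. Multiplication by a suitable polynomial
  shows that $\mathcal N_0$ is not empty. For $c\in\mathcal N_0$ write
  \[
    t_n=\sum_{N<j\le n}c_jk_{\lambda_j},\qquad
    \gamma(c)=\sup_{n>N}\norm{t_n}_p .
  \]
  Since $t_n\to-k_{\lambda_l}$ weakly, $1\le\gamma(c)<\infty$. We shall
  find $c'\in\mathcal N_0$ with $\gamma(c')\le\gamma(c)/2$. Iterating
  this gives the desired contradiction.

  \medskip\noindent
  Write $\gamma=\gamma(c)$ and define on $\TT$
  \[
    V=\sum_{j>N}|d_j|,\qquad F=\frac1\gamma\sum_{j>N}|d_j|\,|t_j| .
  \]
  By H\"older's inequality, $\norm{F+V}_1\le2\delta^2$. Let $v$ be the
  outer function with $|v|=\min\{1,\delta/(F+V)\}$ on $\TT$. As
  $\log^+x\le x$,
  \begin{equation}\label{eq:outer}
    \log\frac1{|v(\lambda_l)|}
    \le\frac2{1-|\lambda_l|}\int_\TT\log^+\frac{F+V}\delta\,dm
    \le\frac{4\delta}{1-|\lambda_l|}.
  \end{equation}
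  For $j>N$ the function $h_j=u-u_j$ satisfies
  \[
    h_j(\lambda_j)=u(\lambda_j),\qquad h_j-h_{j+1}=d_j,\qquad
    |h_j|\le V\ \text{ on }\TT .
  \]
  Hence \eqref{eq:eigen} and summation by parts, with $t_N=0$, give
  \begin{align*}
    \sum_{N<j\le n}\overline{(vu)(\lambda_j)}\,c_jk_{\lambda_j}
    &=P_+\Bigl(\overline v\sum_{N<j\le n}\overline{h_j}\,(t_j-t_{j-1})\Bigr)\\
    &=P_+\Bigl(\overline v\Bigl(\sum_{N<j<n}\overline{d_j}\,t_j
        +\overline{h_n}\,t_n\Bigr)\Bigr).
  \end{align*}
  The function to which $P_+$ is applied is bounded in modulus by
  \[
    |v|\,(\gamma F+V|t_n|)\le\delta\,(\gamma+|t_n|).
  \]
  So the left-hand side has norm at most $2C_p\delta\gamma$, for every
  $n>N$. Let $c'$ be $(vu)\cdot c$ divided by
  $\overline{(vu)(\lambda_l)}$. Then $c'\in\mathcal N_0$, and
  $\gamma(c')\le\gamma/2$ by \eqref{eq:delta} and \eqref{eq:outer}.
\end{proof}

The theorem yields permanence properties which are not visible from the
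definition.

\begin{coro}\label{cor:permanence}
  Let $\Lambda$ be representing for $H^p$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $\Lambda$ is representing for $H^r$ whenever $1\le r\le p$.
  \item If $\Lambda$ is split into finitely many subsequences, one of
    them is representing for $H^p$. In particular, any Blaschke
    subsequence can be removed.
  \end{enumerate}
\end{coro}

\begin{proof}
  (i) Since $H^p$ is dense in $H^r$, a chain in $(H^r)'$ restricts to a
  chain in $(H^p)'$. So there is none, and Lemma~\ref{lem:block} applies.

  (ii) Otherwise every subsequence has a $q$-chain $(u_n)$, a constant
  one if the subsequence is finite. Extend it to all indices by repeating
  terms. Divide it by the outer function of modulus
  $1+|u_1|+\sum|u_{n+1}-u_n|$, so that all its terms are bounded by $1$.
  The termwise product of these chains is a $q$-chain for $\Lambda$.
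\end{proof}

\subsection{Dependence on the exponent}

By Corollary~\ref{cor:permanence}, the exponents $p\in(1,\infty)$ for
which $\Lambda$ is representing form an initial interval. It can be empty
or all of $(1,\infty)$. Every other possibility occurs as well.

\begin{theorem}\label{thm:exponent}
  Let $1<p_0<\infty$ and let $\mathcal P$ be $(1,p_0)$ or $(1,p_0]$.
  There is a sequence $\Lambda$, with $|\lambda_n|$ strictly increasing
  to $1$, which is representing for $H^p$, $1<p<\infty$, if and only if
  $p\in\mathcal P$.
\end{theorem}

The sequence is assembled from finite pieces that a chain can pass
cheaply for one exponent but not for another. Primes denote conjugate
exponents.

\begin{lemma}\label{lem:piece}
  Let $1<r<s<\infty$ and $0<\eps<1/4$. There are points $z_1,\dots,z_L$
  with $1-\eps<|z_1|<\dots<|z_L|<1$ such that the following hold.
  \begin{enumerate}[label=\textup{(\roman*)}]
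  \item There are $v_1,\dots,v_L\in H^\infty$ with $v_n(z_n)=0$ such
    that, with $v_0=v_{L+1}=1$, one has
    $\sum_{n=0}^L\norm{v_{n+1}-v_n}_{s'}<\eps$.
  \item If $u_n\in H^{r'}$, $u_n(z_n)=0$ and
    $\norm{u_1}_{r'}+\sum_{n<L}\norm{u_{n+1}-u_n}_{r'}\le1$, then
    $\max_{|z|\le1/2}|u_n(z)|<\eps$ for some $n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  It suffices to obtain (i) and (ii), with $\eps/4$ in place of $\eps$,
  for points on one circle $|z|=\rho>1-\eps$, repetitions being allowed.
  Indeed, move these points slightly to points $z_n'$ with increasing
  moduli. Then (i) follows by using $v_n-v_n(z_n')$. If the $u_n$ vanish
  at the $z_n'$, then (ii) follows by considering $(u_n-u_n(z_n))/2$,
  since $u_n(z_n)=O(|z_n-z_n'|)$ uniformly.

  \medskip\noindent\emph{The points.}
  Fix $a$ with $1/s<a<1/r$. The parameters are a small number $\eta>0$
  with $e^{-\eta}>1-\eps$, integers $R$ and $D$, and integers
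  $1=K_0<K_1<\dots<K_D=K$, each dividing the next. Put
  $\delta_j=K_j^{-a}$. We require $\delta_1\le1/8$ and
  $\delta_{j+1}\le\delta_j/2$. With $d=\eta/K$, let
  \[
    z(x,y)=\exp\Bigl(-d+\frac{2\pi ix}K+\frac{idy}2\Bigr),
    \qquad x\in\ZZ/K\ZZ,\quad |y|\le1 .
  \]
  For real $y$ these points lie on the circle $|z|=e^{-d}$.

  A \emph{class of level $j$} is a residue class modulo $K_j$ in
  $\ZZ/K\ZZ$. For such a class $G$ we define a list $\mathcal L_j(G,y)$
  by downward induction. The list $\mathcal L_D(\{x\},y)$ has the single
  entry $z(x,y)$. The list $\mathcal L_{j-1}(G,y)$ is the concatenation,
  over the classes $G'\subset G$ of level $j$, of the \emph{pairs of
  level $j$}
  \begin{equation}\label{eq:pair}
    \mathcal L_j(G',y+\delta_j),\ \ \mathcal L_j(G',y-\delta_j).
  \end{equation}
  The sequence $z_1,\dots,z_L$ consists of $R$ copies of
  $\mathcal L_0(\ZZ/K\ZZ,0)$. Each copy contains $2^{j-1}K_j$ pairs of
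  level $j$.

  \medskip\noindent\emph{The estimate for} (i).
  For $G$ of level $j$ and real $y$, let $B_{G,y}$ be the Blaschke
  product with zeros $z(x,y)$, $x\in G$, that is positive at $0$. With
  $\rho_j=e^{-\eta/K_j}$ and any $x\in G$,
  \[
    B_{G,y}(z)=\beta(e^{-i\theta}z^{K/K_j}),\qquad
    \beta(w)=\frac{\rho_j-w}{1-\rho_jw},\qquad
    \theta=\frac{2\pi x+\eta y/2}{K_j}.
  \]
  From $\norm{\beta'}_1=1$ and $\norm{\beta'}_\infty\le4K_j/\eta$ we get
  \[
    \norm{\partial_yB_{G,y}}_{s'}
    =\frac\eta{2K_j}\norm{\beta'}_{s'}\le2K_j^{-1/s'} .
  \]
  We follow the list with a Blaschke product that is positive at $0$ and
  has one zero $z(x,y_x)$ for each $x$. Initially all $y_x$ are $0$; call
  this product $B$. At a pair \eqref{eq:pair}, the zeros belonging to
  $G'$ are at the common position $y$. We move them to $y+\delta_j$, run
  through the first list, move them to $y-\delta_j$, run through the
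  second list, and return them to $y$. These three moves have total
  length at most $8\delta_jK_j^{-1/s'}$ in $H^{s'}$. When the entry $z_n$
  is reached, the current product vanishes there, and we call it $v_n$.
  The sum in (i) is thus at most
  \begin{equation}\label{eq:cost}
    2\norm{1-B}_{s'}+4R\sum_{j=1}^D2^jK_j^{1/s-a}.
  \end{equation}
  Here $|1-B|\le2$ and $\norm{1-B}_2^2=2(1-e^{-\eta})$. So the first term
  tends to $0$ with $\eta$, uniformly in $K$.

  \medskip\noindent\emph{The estimate for} (ii).
  Put $\norm f_x=\sup_{|y|\le1}|f(z(x,y))|$, with complex $y$, and let
  $\EE$ denote the average over $x$. For a large absolute aperture, the
  points $z(x,y)$ lie in $\Gamma(\zeta)$ for all $\zeta$ in the arc of
  length $d$ centered at $e^{2\pi ix/K}$. These arcs are disjoint, so
  \eqref{eq:maximal} gives
  \begin{equation}\label{eq:local}
    \bigl(\EE\norm f_x^{r'}\bigr)^{1/r'}\le C_\eta\norm f_{r'},
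  \end{equation}
  with $C_\eta$ depending only on $\eta$ and $r$.

  Let $(u_n)$ be as in (ii). On one of the $R$ copies, the increments
  $u_{n+1}-u_n$ have norms adding up to at most $1/R$. Fix this copy and
  let $f$ be its first function. Let $V_0(x)$ be the sum of
  $\norm{u_{n+1}-u_n}_x$ over the increments within the copy. Let
  $V_j(x)$ be the same sum over the increments within those pairs of
  level $j$ in the copy whose class contains $x$. Put
  $M(x)=\max_n\norm{u_n}_x$. A class of level $j$ has relative size
  $1/K_j$, so \eqref{eq:local} and H\"older's inequality yield
  \[
    \EE M\le C_\eta,\qquad \EE V_0\le C_\eta/R,\qquad
    \EE V_j\le C_\eta K_j^{-1/r}\quad(1\le j\le D).
  \]
  For each $x$ and $\sigma\in\{\pm1\}^D$, the copy has one entry
  $z_n=z(x,y_\sigma)$, where $y_\sigma=\sum\sigma_j\delta_j$. Put
  $\phi_\sigma(y)=u_n(z(x,y))$, so that $\phi_\sigma(y_\sigma)=0$. If
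  $\sigma$ and $\tau$ agree in the first $j-1$ places, their entries lie
  in the same pair of level $j$, whence
  $\norm{\phi_\sigma-\phi_\tau}_\infty\le V_j(x)$. Each $\phi_\sigma$ is
  also within $V_0(x)$ of $f(z(x,\cdot))$. By Lemma~\ref{lem:differences},
  the average $\EE\sup_{|y|\le1/2}|f(z(x,y))|$ is at most
  \begin{equation}\label{eq:theta}
    \vartheta:=C_\eta\Bigl(\frac1R+2^{-D}+C_D\delta_1
    +C_D\sum_{j=1}^D(K_1\cdots K_{j-1})^aK_j^{a-1/r}\Bigr).
  \end{equation}
  The arcs $\{z(x,y):-\frac12\le y\le\frac12\}$ fill the proportion
  $\eta/4\pi$ of the circle $|z|=e^{-d}$, and the mean of $|f|$ over them
  is at most $\vartheta$. For $|z|\le1/2$ the Poisson kernel of this
  circle lies between $1/5$ and $5$. Since $\norm f_1\le1$,
  subharmonicity of $\log|f|$ and Jensen's inequality give
  \begin{equation}\label{eq:jensen}
    \log|f(z)|\le5-\frac\eta{20\pi}\log\frac1\vartheta,
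    \qquad|z|\le\tfrac12 .
  \end{equation}

  Now choose $\eta$ so that the first term of \eqref{eq:cost} is less
  than $\eps/8$. Next choose $R$ and $D$ large, and then
  $K_1,\dots,K_D$ large, one after the other. Since $1/s<a<1/r$, this
  makes both $\vartheta$ and the second term of \eqref{eq:cost} as small
  as we please. By \eqref{eq:cost} and \eqref{eq:jensen}, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
  If $\mathcal P=(1,p_0)$, take $r_\nu\uparrow p_0$ and $s_\nu=p_0$. If
  $\mathcal P=(1,p_0]$, take $r_\nu=p_0$ and $s_\nu\downarrow p_0$. Let
  $\Lambda$ be the concatenation of the pieces given by
  Lemma~\ref{lem:piece} for $(r_\nu,s_\nu,\eps_\nu)$, where
  $\eps_\nu<2^{-\nu}$ is so small that the moduli increase.

  If $p\notin\mathcal P$, then $q\le s_\nu'$ for large $\nu$, and the
  functions from (i) form a $q$-chain with limit $1$. If
  $p\in\mathcal P$, then $q\ge r_\nu'$ for large $\nu$. Suppose that
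  there is a $q$-chain, and scale it so that
  $\norm{u_1}_q+\sum\norm{u_{n+1}-u_n}_q\le1$. By (ii) its limit vanishes
  for $|z|\le1/2$, which is impossible. Theorem~\ref{thm:main} completes
  the proof.
\end{proof}

\section{Representations in every order}

As in \cite{Haak}, the \emph{shadow} of $\lambda$ is the open arc
$I_\lambda=\{\zeta\in\TT:\lambda\in\Gamma(\zeta)\}$. For
$|\lambda|\ge1/2$ it is centered at $\lambda/|\lambda|$ and
$m(I_\lambda)\asymp1-|\lambda|$. The non-tangential accumulation set of
$\Lambda$ is
\[
  E_\Lambda=\bigcap_{\rho<1}\ \bigcup_{\lambda\in\Lambda,\,|\lambda|>\rho}I_\lambda .
\]
A set is \emph{separated} if the hyperbolic distances between its points
are bounded below.

\begin{theorem}\label{thm:every}
  Let $\Lambda\subset\DD$ be countably infinite, and fix any aperture.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If $m(E_\Lambda)>0$, then every enumeration of $\Lambda$ is
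    representing for $H^p$, for all $1\le p<\infty$.
  \item If $\Lambda$ is separated and $m(E_\Lambda)=0$, then there is an
    enumeration which is not representing for any $H^p$, $1<p<\infty$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) Let $1<p<\infty$ and suppose that $(u_n)$ is a $q$-chain with limit
  $u$. By \eqref{eq:maximal}, the series $\sum_j\MF_\Gamma(u_{j+1}-u_j)$
  converges almost everywhere. If $\lambda_n\in\Gamma(\zeta)$, then
  \[
    |u(\lambda_n)|=|(u-u_n)(\lambda_n)|
    \le\sum_{j\ge n}\MF_\Gamma(u_{j+1}-u_j)(\zeta).
  \]
  Hence the non-tangential limit of $u$ vanishes almost everywhere on
  $E_\Lambda$, and $u=0$. So there is no chain. Now use
  Theorem~\ref{thm:main}, and Corollary~\ref{cor:permanence} for $p=1$.

  \medskip\noindent
  (b) Choose radii $1/2\le\rho_\nu\uparrow1$ such that the shadows of the
  points with $|\lambda|>\rho_\nu$ cover a set of measure at most
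  $\eps=2^{-\nu}$. The set
  $F=\Lambda\cap\{\rho_\nu<|\lambda|\le\rho_{\nu+1}\}$ is finite. We shall
  enumerate it so that, for every $q\ge2$, there is a path in $H^q$ from
  $1$ to $1$, of length $O(\eps^{1/q})$, which vanishes successively at
  the points of $F$. Constants may depend on $q$, on the aperture and on
  the separation, but not on $\nu$. Put the finitely many points with
  $|\lambda|\le\rho_1$ first, with $u_n=0$, and concatenate the paths.
  This gives a $q$-chain with limit $1$ for every $q<\infty$, and
  Theorem~\ref{thm:main} proves (b).

  The idea is to sweep all components $I$ of
  $U=\bigcup_{\lambda\in F}I_\lambda$ at the same time. Put
  $\ell_I=m(I)$, and let $\zeta_I(s)$, $0\le s\le1$, run through
  $\overline I$ at constant speed. Define
  \[
    v_s(z)=\prod_I\biggl(
    \frac{1-\overline{\zeta_I(s)}z}{1+\ell_I-\overline{\zeta_I(s)}z}
    \biggr)^2 .
  \]
  Each factor is bounded by $1$ on $\DD$, and $v_s(0)\ge1-2\eps$. Thus
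  $\norm{1-v_s}_2^2\le4\eps$, and so $\norm{1-v_s}_q\le2\eps^{1/q}$.
  Moreover, for $\zeta\in\TT$,
  \[
    |\partial_sv_s(\zeta)|\lesssim
    \sum_I\frac{\ell_I^2}{\ell_I^2+|\zeta-\zeta_I(s)|^2}.
  \]
  Let $\MF$ be the Hardy--Littlewood maximal operator. For $g\ge0$ it
  follows that
  \[
    \int_\TT|\partial_sv_s|\,g\,dm\lesssim\sum_I\ell_I\inf_I\MF g
    \le\int_U\MF g\,dm\lesssim\eps^{1/q}\norm g_p .
  \]
  So the curve $s\mapsto v_s$, joined to $1$ at both ends, has length
  $O(\eps^{1/q})$ in $H^q$.

  To each $\lambda\in F$ attach the component $I\supset I_\lambda$ and
  the integers $j\ge0$ and $0\le l<2^j$ determined by
  \[
    2^{-j-1}\ell_I<m(I_\lambda)\le2^{-j}\ell_I,\qquad
    \lambda/|\lambda|\in\zeta_I\bigl([l2^{-j},(l+1)2^{-j})\bigr).
  \]
  Points with the same data $(I,j,l)$ lie in a set of bounded hyperbolic
  diameter, so their number is bounded. We can therefore split $F$ into
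  groups, boundedly many for each $(j,l)$, such that a group has at most
  one point for each $I$. Enumerate $F$ group by group, in nondecreasing
  order of $s=l2^{-j}$.

  Consider a group $G$ with data $(j,l)$, and let $s=l2^{-j}$. For
  $\lambda\in G$ we have $|\lambda-\zeta_I(s)|\lesssim2^{-j}\ell_I$, and
  hence $|v_s(\lambda)|\lesssim4^{-j}$. The points of $G$ are separated
  and have disjoint shadows, so
  $\sum_{\lambda\in G}(1-|\lambda|)\delta_\lambda$ is a Carleson measure
  with a uniform constant. By the interpolation theorem of Carleson and
  Shapiro--Shields (\cite{SS}, \cite[Chapter~9]{Duren}), there is
  $h\in H^q$ with $h=v_s$ on $G$ and
  \[
    \norm h_q^q\lesssim\sum_{\lambda\in G}(1-|\lambda|)|v_s(\lambda)|^q
    \lesssim4^{-jq}\eps .
  \]
  At time $s$ we make a detour from $v_s$ to $v_s-h$, which vanishes on
  $G$, and back. The total length of all detours is at most a constant
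  times $\sum_j2^j4^{-j}\eps^{1/q}$.
\end{proof}

A maximal separated subset of the sector $\{|\arg z|<\eps\}$ satisfies
(a) for a large aperture. This is the example announced in the
introduction.

\begin{remark}
  For separated sets, the difference between positive and full measure is
  the difference between conditional and unconditional convergence. Full
  measure gives unconditional expansions by \cite{Haak}. Conversely, an
  unconditional expansion of $k_w$, $w\notin\Lambda$, has $\ell^1$
  coefficients, as one sees by evaluating at $0$. The step
  (b)$\Rightarrow$(c) of Theorem~\ref{thm:main} turns it into an $\ell^1$
  null series. By \cite{BSZ}, almost every point of $\TT$ is then a
  non-tangential limit of $\Lambda$.
\end{remark}

\section{Radial configurations at the endpoints}

Let $0<r_\nu<1$ with $r_\nu\to1$, and let $n_\nu$ be integers with
$\inf_\nu n_\nu(1-r_\nu)>0$. Divide $\TT$ into $n_\nu$ equal arcs,
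numbered counterclockwise, and choose a point $\zeta_{\nu,j}$ in the
$j$-th arc. The points $r_\nu\zeta_{\nu,j}$, $1\le j\le n_\nu$, form the
$\nu$-th \emph{ring}. We assume that all points are distinct and order
them lexicographically. Put
\[
  L_\nu=\log_2\frac2{1-r_\nu}.
\]

\begin{theorem}\label{thm:radial}
  Such a sequence is always representing for $H^1$. It is representing
  for $A(\DD)$ if and only if $\sum_\nu1/L_\nu=\infty$.
\end{theorem}

\begin{proof}
  Let $\lambda_\nu(\zeta)$ be the point of ring $\nu$ chosen for the arc
  that contains $\zeta$. Then
  $|\lambda_\nu(\zeta)-r_\nu\zeta|\lesssim1-r_\nu$, so
  $\lambda_\nu(\zeta)\in\Gamma(\zeta)$ for a large aperture. Hence
  $E_\Lambda=\TT$, and Theorem~\ref{thm:every} gives the first assertion.

  \medskip\noindent
  A functional $\ell\in A(\DD)'$ is determined by the function
  $g(\lambda)=\overline{\ell(k_\lambda)}$, which is the Cauchy transform
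  of a measure of norm $\norm\ell$. By Smirnov's theorem,
  $\norm g_{1/2}\lesssim\norm\ell$. Also
  $|1-\overline\xi\lambda_\nu(\zeta)|\asymp|1-r_\nu\overline\xi\zeta|$
  for $\xi\in\TT$, so Fubini's theorem gives
  \begin{equation}\label{eq:ring}
    \int_\TT|g(\lambda_\nu(\zeta))|\,dm(\zeta)\lesssim L_\nu\norm\ell .
  \end{equation}

  Assume that $\sum1/L_\nu=\infty$ and that there is a chain in
  $A(\DD)'$. Let $u_n$ be the transforms of its terms and $u$ the
  transform of its limit. Let $V_\nu$ be the length of the chain within
  ring $\nu$, and let $f_\nu$ be the first $u_n$ of that ring. At each
  point of the ring, $|f_\nu|$ is at most the sum of the
  $|u_{n+1}-u_n|$ within the ring. By \eqref{eq:ring} and
  \eqref{eq:maximal},
  \[
    \int_\TT|u(\lambda_\nu(\zeta))|^{1/2}\,dm(\zeta)
    \lesssim(L_\nu V_\nu)^{1/2}+\norm{u-f_\nu}_{1/2}^{1/2}.
  \]
  The last term tends to $0$. Since $\sum V_\nu<\infty$, we have
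  $\liminf L_\nu V_\nu=0$. Fatou's lemma shows that the boundary values
  of $u$ vanish, so $u=0$. Thus there is no chain, and
  Lemma~\ref{lem:block} applies.

  \medskip\noindent
  Conversely, assume that the sequence is representing for $A(\DD)$. The
  coefficient sequences of convergent series form a Banach space, normed
  by the supremum of the norms of the partial sums. By the open mapping
  theorem, the monomials $z^{2^l}$ have expansions whose partial sums are
  bounded by a constant $C$ independent of $l$. Within a ring, the terms
  whose points lie over a given arc form at most two intervals of
  indices, so their sum has norm at most $4C$. We compare the Taylor
  coefficients of index $2^l$ and apply Lemma~\ref{lem:ring} to each
  ring. This gives
  \[
    1\lesssim\sum_\nu\frac1{1+|l-L_\nu|},\qquad l\ge1 .
  \]
  Let $n(x)$ be the number of $\nu$ with $L_\nu\le x$. Averaging over
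  $1\le l\le X$, where $X\ge2$, we get
  \[
    1\lesssim\frac{n(2X)\log X}X+\sum_{L_\nu>2X}\frac1{L_\nu}.
  \]
  If $\sum1/L_\nu$ were finite, the last sum would tend to $0$, and so
  $n(x)\gtrsim x/\log x$ for large $x$. But then
  $\sum1/L_\nu=\int_0^\infty n(x)x^{-2}\,dx=\infty$.
\end{proof}

So for $A(\DD)$ the number of rings is decisive, and adding points to the
rings does not help. The sufficient condition in \cite[Theorem~4.1]{BB}
uses $M_k\gtrsim\log\frac1{1-R_k}$ rings on the circle of radius $R_k$.
The sharp condition there is $\sum_kM_k/\log\frac2{1-R_k}=\infty$.

\begin{remark}
  Theorem~\ref{thm:main} fails in $A(\DD)$. Take $r_\nu\uparrow1$ with
  $\sum1/L_\nu<\infty$, and put $f_1=k_w$ with $|w|<r_1$. If $f_\nu$ is
  analytic on $|z|\le1/r_\nu$, then
  $f_\nu=\int_\TT f_\nu(\zeta/r_\nu)k_{r_\nu\zeta}\,dm(\zeta)$. Subtract
  a Riemann sum with $n_\nu\ge1/(1-r_\nu)$ equally spaced nodes, so fine
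  that the remainder $f_{\nu+1}$ is bounded by $2^{-\nu}(1-r_{\nu+1})$ on
  $|z|\le1/r_{\nu+1}$. These Riemann sums give a uniformly convergent
  expansion of $k_w$, although the sequence is not representing for
  $A(\DD)$. We do not know whether Theorem~\ref{thm:main} holds in $H^1$.
\end{remark}

\section{Representations from sampled values}

We finish by showing that the coefficients can be chosen linearly, with
the $n$-th coefficient depending only on the first $n$ samples.

\begin{theorem}\label{thm:sampling}
  Let $\mathcal P$ be the set of $p\in(1,\infty)$ for which $\Lambda$ is
  representing for $H^p$. There are numbers $a_{nj}$, $1\le j\le n$, such
  that
  \[
    f=\sum_{n\ge1}\Bigl(\sum_{j\le n}a_{nj}f(\lambda_j)\Bigr)k_{\lambda_n}
    \qquad\text{in }H^p
  \]
  for every $p\in\mathcal P$ and every $f\in H^p$.
\end{theorem}

\begin{proof}
  We may assume $\mathcal P\neq\emptyset$. Choose a nondecreasing
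  sequence $(p_N)$ in $\mathcal P$ such that each $p\in\mathcal P$
  satisfies $p\le p_N$ for large $N$. The sequence $\Lambda$ is not a
  Blaschke sequence. As Cauchy transforms of measures belong to
  $H^{1/2}$, the kernels $k_{\lambda_n}$ span a dense subspace of
  $A(\DD)$.

  Write $\psi\otimes x$ for the operator
  $f\mapsto\langle f,\psi\rangle x$, and let
  $P_N=\sum_{j\le N}z^j\otimes z^j$. Starting from $Q_{-1}=P_{-1}=0$, we
  construct operators $Q_N$ such that $P_N-Q_N$ is a finite sum
  $\sum\psi\otimes x$ with $\psi,x\in A(\DD)$ and
  \begin{equation}\label{eq:nuclear}
    \sum\norm\psi_\infty\norm x_{p_N}<2^{-N}.
  \end{equation}
  Given $Q_{N-1}$, write $P_N-Q_{N-1}=\sum_{j=0}^J\psi_j\otimes x_j$,
  where $\psi_0=x_0=z^N$ and the other terms come from the previous step.
  Choose finite linear combinations $\varphi_j$ of the $k_{\lambda_n}$,
  and then numbers $\eps_j>0$, with
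  \[
    \sum_j\norm{\psi_j-\varphi_j}_\infty\norm{x_j}_{p_N}<2^{-N-1},
    \qquad \sum_j\norm{\varphi_j}_\infty\,\eps_j<2^{-N-1}.
  \]
  By Theorem~\ref{thm:main}, Lemma~\ref{lem:block} applies in $H^{p_N}$.
  It gives consecutive blocks for $x_0,\dots,x_J$, with accuracies
  $\eps_j$ and sums $y_j$. We take them beyond all earlier blocks and
  beyond all indices occurring in the $\varphi_j$. Then
  $Q_N=Q_{N-1}+\sum_j\varphi_j\otimes y_j$ satisfies \eqref{eq:nuclear}.

  Now expand each term $\langle f,\varphi_j\rangle y_j$ into kernels.
  Over all steps this produces a series of the required form, because
  $\langle f,\varphi_j\rangle$ is a linear combination of earlier
  samples. Let $p\in\mathcal P$, $f\in H^p$, and let $N$ be so large that
  $p\le p_{N-1}$. By \eqref{eq:nuclear},
  $\norm{Q_Nf-P_Nf}_p\le2^{-N}\norm f_1$, and $P_Nf\to f$ by M.~Riesz's
  theorem. A partial sum that ends within step $N$ differs from
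  $Q_{N-1}f$ in norm by at most
  \[
    \sum_j|\langle f,\varphi_j\rangle|\,(\norm{x_j}_p+\eps_j)
    \le|\widehat f(N)|+3\cdot2^{-N}\norm f_1 ,
  \]
  and this tends to $0$.
\end{proof}

By Theorem~\ref{thm:every}, a single matrix serves all $1<p<\infty$ as
soon as $m(E_\Lambda)>0$. The matrix comes from an inductive choice, and
we do not claim a closed formula for it. The negative result on linear
methods in \cite[Section~5]{Batenev} concerns a stricter notion.

\appendix

\section{Two auxiliary estimates}

The first lemma converts moving simple zeros into an approximate multiple
zero.

\begin{lemma}\label{lem:differences}
  Let $\delta_1,\dots,\delta_D>0$ with $\delta_1\le1/8$ and
  $\delta_{j+1}\le\delta_j/2$. For $\sigma\in\{\pm1\}^D$ let
  $y_\sigma=\sum\sigma_j\delta_j$, and let $\phi_\sigma\in H^\infty$
  satisfy $\norm{\phi_\sigma}_\infty\le M$ and $\phi_\sigma(y_\sigma)=0$.
  Assume that $\norm{\phi_\sigma-\phi_\tau}_\infty\le V_j$ whenever
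  $\sigma$ and $\tau$ agree in the first $j-1$ places. Then
  $\phi=\phi_{(1,\dots,1)}$ satisfies
  \[
    \sup_{|y|\le1/2}|\phi(y)|\le(2^{-D}+C_D\delta_1)M
    +C_D\sum_{j=1}^D\frac{V_j}{\delta_1\cdots\delta_j},
  \]
  where $C_D$ depends only on $D$.
\end{lemma}

\begin{proof}
  Put $\Delta_j\psi(y)=(\psi(y+\delta_j)-\psi(y-\delta_j))/(2\delta_j)$,
  which is the mean of $\psi'$ over $[y-\delta_j,y+\delta_j]$. Fix
  $0\le k\le D$ and let $y^*=\sum_{j>k}\delta_j$. For $0\le j\le k$ and
  $\tau\in\{\pm1\}^j$, write $y_\tau=\sum_{l\le j}\tau_l\delta_l$ and
  $\phi_\tau=\phi_{(\tau,1,\dots,1)}$. Set
  \[
    e_j=\max_{\tau\in\{\pm1\}^j}
    \bigl|\Delta_{j+1}\cdots\Delta_k\phi_\tau(y_\tau+y^*)\bigr| .
  \]
  Then $e_k=0$. The number $\Delta_{j+1}\cdots\Delta_k\psi(y_\tau+y^*)$
  is a mean of $\psi^{(k-j)}$ over points of
  $[-2\delta_1,2\delta_1]\subset[-\frac14,\frac14]$, so its modulus is at
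  most $C_D\norm\psi_\infty$.

  Now let $\tau$ have length $j-1$. Write out $\Delta_j$ in the
  definition of $e_{j-1}$, and replace $\phi_\tau$ by
  $\phi_{(\tau,\pm1)}$ in the two resulting terms. This gives
  $e_{j-1}\le(e_j+C_DV_j)/\delta_j$. Hence
  \[
    |\phi^{(k)}(0)|\le e_0+C_D\delta_1M
    \le C_D\sum_{j\le k}\frac{V_j}{\delta_1\cdots\delta_j}+C_D\delta_1M .
  \]
  For $|y|\le1/2$, the Taylor terms of $\phi$ of degree greater than $D$
  contribute at most $2^{-D}M$.
\end{proof}

The second lemma bounds what one ring can contribute to a given
frequency.

\begin{lemma}\label{lem:ring}
  Let $0<r<1$ and $L=\log_2\frac2{1-r}$. Let $\mu$ be a complex measure
  on $\TT$ such that $\norm{\int_Jk_{r\zeta}\,d\mu(\zeta)}_\infty\le1$
  for every arc $J$. For $l\ge0$, the Taylor coefficient of index $2^l$
  of $\int_\TT k_{r\zeta}\,d\mu(\zeta)$ has modulus at most
  $C/(1+|l-L|)$, with an absolute constant $C$.
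\end{lemma}

\begin{proof}
  Let $N=2^l$. The coefficient equals $r^N\widehat\mu(N)$. With
  $J_\theta=\{e^{i(\theta-t)}:0\le t\le\frac1{2N}\}$, Fubini's theorem
  gives
  \[
    \int_0^{2\pi}e^{-iN\theta}
      \int_{J_\theta}k_{r\zeta}(e^{i\theta})\,d\mu(\zeta)\,d\theta
    =\widehat\mu(N)\int_0^{1/(2N)}\frac{e^{-iNt}}{1-re^{it}}\,dt .
  \]
  The left-hand side has modulus at most $2\pi$. The last integrand has
  argument in $[-\frac12,\frac\pi2]$ and modulus at least $1/(1-r+t)$.
  Its integral therefore has modulus at least a constant times
  $\log(1+\frac1{2x})$, where $x=N(1-r)=2^{l+1-L}$. Consequently,
  \[
    r^N|\widehat\mu(N)|\lesssim\frac{e^{-x}}{\log(1+\frac1{2x})}
    \lesssim\frac1{1+|l-L|}. \qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Baranov and T.~Batenev, \emph{Representing systems of
reproducing kernels in spaces of analytic functions}, Results Math.
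\textbf{78} (2023); arXiv:2207.08985.

\bibitem{Batenev} T.~Batenev, \emph{Frames and representing systems in
Hardy spaces}, preprint (2026), arXiv:2611.14555.

\bibitem{BSZ} L.~Brown, A.~Shields and K.~Zeller, \emph{On absolutely
convergent exponential sums}, Trans. Amer. Math. Soc. \textbf{96} (1960),
162--183.

\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ spaces}, Academic
Press, New York, 1970.

\bibitem{FKL} E.~Fricain, L.~H.~Khoi and P.~Lef\`evre, \emph{Representing
systems generated by reproducing kernels}, Indag. Math. \textbf{29}
(2018), 860--872.

\bibitem{Garnett} J.~B.~Garnett, \emph{Bounded analytic functions},
Academic Press, New York, 1981.

\bibitem{Haak} B.~H.~Haak, \emph{Representing families of reproducing
kernels in Hardy spaces}, preprint (2026), arXiv:2611.37155.

\bibitem{Kor} Yu.~F.~Korobeinik, \emph{Interpolation problems, nontrivial
expansions of zero, and representing systems}, Math. USSR-Izv.
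\textbf{17} (1981), 299--337.

\bibitem{Pel} A.~Pe{\l}czy\'nski, \emph{Any separable Banach space with
the bounded approximation property is a complemented subspace of a Banach
space with a basis}, Studia Math. \textbf{40} (1971), 239--243.

\bibitem{SS} H.~S.~Shapiro and A.~L.~Shields, \emph{On some interpolation
problems for analytic functions}, Amer. J. Math. \textbf{83} (1961),
513--532.

\bibitem{Sher} V.~B.~Sherstyukov, \emph{Nontrivial expansions of zero and
representation of analytic functions by series of simple fractions}
(Russian), Sibirsk. Mat. Zh. \textbf{48} (2007), no.~2.

\bibitem{ST1} K.~S.~Speransky and P.~A.~Terekhin, \emph{A representing
system generated by the Szeg\H{o} kernel for the Hardy space}, Indag.
Math. \textbf{29} (2018), 1318--1325.

\bibitem{ST2} K.~S.~Speransky and P.~A.~Terekhin, \emph{On existence of
frames based on the Szeg\H{o} kernel in the Hardy space}, Russian Math.
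(Iz. VUZ) \textbf{63} (2019), no.~2, 51--61.

\bibitem{Ter} P.~A.~Terekhin, \emph{Banach frames in the affine synthesis
problem}, Sb. Math. \textbf{200} (2009), 1383--1402.

\end{thebibliography}

\end{document}
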